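\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newenvironment{proof}{\noindent{\it Proof}\rm.}{\hfill $\Box$\medskip}
\newenvironment{proofof}[1]{\bigskip\noindent{\it Proof of~#1.}\rm}{\hfill $\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\begin{document}

\title{A universal eigenvalue inequality on submanifolds and the sharp constants in the generalized Reilly inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize
We prove a universal inequality for the eigenvalues of Schr\"odinger operators on compact Euclidean submanifolds of any codimension with bounded mean curvature. It implies that the Poisson trace, divided by that of the round sphere, is monotone.

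We then study the best constant $C_R(n,k)$ in the inequality $\lambda_k\le C_R(n,k)\|h\|_\infty^2$ for closed $n$-dimensional submanifolds, which El Soufi, Harrell and Ilias asked for. We find its asymptotic value as $n\to\infty$ for all $k$ not comparable to an integer power of $n$. We find its exact value for $k=n+3$ in every dimension $n\ge2$, and at the first index of each eigenspace of the sphere in all sufficiently high dimensions.
}
\end{abstract}

\section{Introduction}

The inequalities of Payne, P\'olya and Weinberger \cite{PPW} and of Yang \cite{Y} bound each Dirichlet eigenvalue of a Euclidean domain by the preceding ones. El Soufi, Harrell and Ilias \cite{EHI}, and Chen and Cheng \cite{CC}, carried them over to $n$-dimensional submanifolds of $\R^m$, where the mean curvature vector $h$ enters. It follows that the Laplace eigenvalues $0=\lambda_1<\lambda_2\le\cdots$ of a closed connected submanifold satisfy
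\begin{equation}\label{reilly}
\lambda_k\le C_R(n,k)\,\|h\|_\infty^2 .
\end{equation}
We write $C_R(n,k)$ for the least constant that works in all codimensions. Reilly's inequality \cite{R} gives $C_R(n,2)=1/n$. Finding $C_R(n,k)$ for $k>2$ is posed as an open problem in \cite{EHI}.

The recursion formula of Cheng and Yang \cite{CY} gives
\begin{equation}\label{CYb}
C_R(n,k)\le\tfrac14\Big(\big(1+\tfrac4n\big)(k-1)^{2/n}-1\Big),
\end{equation}
which has the order in $k$ conjectured in \cite{EHI}. However, it exceeds the value for the sphere by a factor of order $\log n$ when $k$ is polynomial in $n$, and by a factor close to $e^2/4$ when $n$ is large and $k\to\infty$. Sharp bounds are known for the harmonic mean of the first $n$ positive eigenvalues (see \cite{CG} and its references), but they say nothing about higher ones.

Yang's inequality uses two sum rules for the matrix elements of the coordinate functions. These do not detect the rapid growth of multiplicities in the spectrum of the sphere. In this article we also use the matrix elements of $h$, together with the fact that $h$ is normal. In Section~2 this leads to a new universal inequality, which becomes an identity on the sphere when all eigenvalues are included. In Section~3 we deduce bounds for every $C_R(n,k)$. They show, for instance, that
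$$C_R(n,\lfloor n^\gamma\rfloor)\sim\lceil\gamma\rceil/n\qquad(n\to\infty)$$
for every non-integer $\gamma>0$. In Section~4 we prove that
$$C_R(n,N_{\ell-1}+1)=\ell(\ell+n-1)/n^2$$
for $\ell=2$ and all $n\ge 2$, and for every $\ell$ when $n$ is large. Here $N_{\ell-1}$ is the number of spherical harmonics of degree less than $\ell$. Section~5 treats submanifolds of spheres and projective spaces.

We do not determine $C_R(n,k)$ for every pair $(n,k)$. Some restriction on $k$ is needed for the sphere to be extremal, since it is not extremal for $4\le k\le n+2$ (Remark~\ref{products}).

Throughout, $M$ is a compact connected Riemannian manifold of dimension $n\ge2$, possibly with boundary, and $X:M\to\R^m$ is an isometric immersion with mean curvature vector $h=\Delta X$. After a dilation we may, and in Sections 2--4 do, assume that
\begin{equation}\label{norm}
|h|\le n ,
\end{equation}
as on the unit sphere $\Sp^n$. For a bounded potential $q\ge0$, let $H=-\Delta+q$, with Dirichlet conditions if $\partial M\ne\emptyset$. Its eigenvalues are $\lambda_1<\lambda_2\le\cdots$, with real orthonormal eigenfunctions $u_i$. We set
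$$\rho=\frac{n-1}2,\qquad \nu_i=\sqrt{\lambda_i+\rho^2},\qquad N_\ell=\binom{n+\ell}{n}+\binom{n+\ell-1}{n}.$$
For the Laplacian of $\Sp^n$ one has $\lambda_i=\ell(\ell+n-1)$ and $\nu_i=\ell+\rho$ when $N_{\ell-1}<i\le N_\ell$.

\section{Submanifolds of $\R^m$}

\begin{theorem}\label{main}
Assume \eqref{norm}. For all $k\ge1$ and $t>0$, with $\tau=\tanh(t/2)$,
\begin{equation}\label{univ}
\sum_{i=1}^k e^{-t\nu_i}\Big(\frac n{2\tau}-\frac\tau2-\nu_i\Big)\le k\,e^{-t\nu_{k+1}}\Big(\frac n{2\tau}+\frac\tau2+\nu_{k+1}+\frac n{\nu_{k+1}}\Big).
\end{equation}
\end{theorem}

Let $Z(t)=\sum_i e^{-t\nu_i}$ be the Poisson trace. For the Laplacian of $\Sp^n$ it equals
\begin{equation}\label{ZS}
Z_S(t)=e^{-\rho t}\frac{1+e^{-t}}{(1-e^{-t})^n},\qquad\text{and}\qquad-\frac{Z_S'}{Z_S}=\frac n{2\tau}-\frac\tau2 .
\end{equation}

\begin{corollary}\label{mono}
Assume \eqref{norm}.
\begin{enumerate}
\item[(I)] $Z/Z_S$ is nonincreasing, and $Z\le\dfrac{{\rm Vol}(M)}{{\rm Vol}(\Sp^n)}\,Z_S$.
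\item[(II)] If $M$ is closed and $q=0$, then $Z\ge Z_S$. In this case equality in either bound at one value of $t$ forces $M$ to be a round unit sphere.
\end{enumerate}
\end{corollary}

\begin{remark}
{\rm As $t\to\infty$, (II) gives Reilly's bound $\lambda_2\le n$. As $t\to0$ it gives ${\rm Vol}(M)\ge{\rm Vol}(\Sp^n)$, which also follows from \cite{Ch}. Harrell and Stubbe \cite{HS2} obtained monotonicity formulas from Yang-type inequalities; their heat trace quantity is not constant on the sphere. The hyperbolic tangent in the proof below was suggested by the inequality of Falk and Bruch \cite{FB} for thermal states.}
\end{remark}

We regard tangent vectors as vectors of $\R^m$ and define the $\R^m$-valued matrix elements
$$x_{ij}=\int_MXu_iu_j,\qquad y_{ij}=-\frac1n\int_Mh\,u_iu_j,\qquad a_{ij}=\int_Mu_j\nabla u_i ,$$
and $v_{ij}=(\lambda_j-\lambda_i)x_{ij}$. Put $K_i=\int_M|\nabla u_i|^2\le\lambda_i$ and $\eta_i=n^{-2}\int_M|h|^2u_i^2\le1$.

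\begin{lemma}\label{rules}
One has $a_{ij}+a_{ji}=ny_{ij}$ and $a_{ji}-a_{ij}=v_{ij}$. For each $i$,
\begin{gather}
\sum_j(\lambda_j-\lambda_i)|x_{ij}|^2=n,\label{TRK}\\
\sum_j|a_{ij}|^2=K_i,\qquad\sum_ja_{ij}\cdot y_{ij}=0,\qquad\sum_j|y_{ij}|^2=\eta_i.\label{pars}
\end{gather}
\end{lemma}

\begin{proof}
The first identity is $\int_M\nabla(u_iu_j)=-\int_Mh\,u_iu_j$. The second follows from it and from $[H,X]u_i=-hu_i-2\nabla u_i$. As in \cite{HS1,EHI}, the sum in \eqref{TRK} is $\langle[H,X]u_i,Xu_i\rangle=\int_M|dX|^2u_i^2=n$. Finally, \eqref{pars} is Parseval's identity together with $h\cdot\nabla u_i=0$.
\end{proof}

Fix $t>0$ and let $g=\frac{\sinh t}{t}-1$. For $a>0$ define a quadratic form in two vectors, or two numbers, by
$$Q_a(w,y)=\frac{\tau(g+2)}{a}|w|^2-2g\,w\cdot y+\big(\tau ga+\tau^2(g+1)-g\big)|y|^2 .$$
Since $\tau^2(g+1)-g=1-2\tau/t>0$, we have $\tau^2g(g+2)\ge g^2$, and hence $Q_a\ge0$. The theorem rests on the following two-point inequality.

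\begin{lemma}\label{two}
Let $0<a<b$ and $w,w'\in\R^m$, and put $y=-w-w'$ and $v=w-w'$. Then
$$e^{-ta}Q_a(w,y)+e^{-tb}Q_b(w',y)\ge\frac{e^{-ta}-e^{-tb}}{b^2-a^2}\,|v|^2 .$$
\end{lemma}

\begin{proof}
Let $\xi=b-a$ and $T=\tanh(t\xi/2)$. We first show that
$$D:=\tau^2(g+1)-T^2(g+\xi^{-2})\ge0 .$$
The logarithmic derivative of $T^2(g+\xi^{-2})$ in $\xi$ is $\frac{2t}{\sinh t\xi}-\frac2{\xi(1+g\xi^2)}$. It has the sign of
$$1+g\xi^2-\frac{\sinh t\xi}{t\xi}=\sum_{r\ge2}\frac{t^{2r}}{(2r+1)!}(\xi^2-\xi^{2r}).$$
So the maximum is at $\xi=1$, which gives $D\ge0$.

After division by $(e^{-ta}+e^{-tb})/2$, the lemma asserts that
$$S:=(1+T)Q_a(w,y)+(1-T)Q_b(w',y)-\frac{2T}{\xi(a+b)}|v|^2\ge0 .$$
Put
$$B=(1+T)a+(1-T)b=a+b-\xi T,\qquad z=(1+T)w-(1-T)w'=v-Ty .$$
Then $(1+T)w+(1-T)w'=Tz-(1-T^2)y$. By the Cauchy--Schwarz inequality,
$$\frac{1+T}a|w|^2+\frac{1-T}b|w'|^2\ge\frac{|z|^2}B,\qquad\frac{|v|^2}{a+b}\le\frac{|z|^2}B+\frac T\xi|y|^2 .$$
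Therefore
\begin{align*}
S&\ge\Big(\tau(g+2)-\frac{2T}\xi\Big)\frac{|z|^2}B-2gT\,z\cdot y+(\tau gB+2D)|y|^2\\
&=\frac{g\,|Tz-\tau By|^2+\big((\tau-T/\xi)^2+D\big)|z|^2}{\tau B}+2D|y|^2\ \ge0 .
\end{align*}
\end{proof}

\begin{proofof}{Theorem~\ref{main}}
Write $\nu=\nu_{k+1}$ and $w_{ij}=\rho y_{ij}-a_{ij}$. By Lemma~\ref{rules},
$$w_{ji}=a_{ij}-(\rho+1)y_{ij},\qquad w_{ij}+w_{ji}=-y_{ij},\qquad w_{ij}-w_{ji}=v_{ij}.$$
For $i\le k$ and all $j$, let
$$F_{ij}=e^{-t\nu_i}Q_{\nu_i}(w_{ij},y_{ij})+e^{-t\nu}Q_\nu(w_{ji},y_{ij})-(e^{-t\nu_i}-e^{-t\nu})(\lambda_j-\lambda_i)|x_{ij}|^2 .$$

If $i,j\le k$, then $F_{ij}+F_{ji}\ge0$. Indeed, when $\lambda_i\ne\lambda_j$ we drop the two terms $Q_\nu$ and apply Lemma~\ref{two} to $\nu_i$ and $\nu_j$. When $\lambda_i=\lambda_j$, no term is negative.

If $i\le k<j$, then $F_{ij}\ge0$. This is clear when $\nu_i=\nu$. Otherwise $(\lambda_j-\lambda_i)|x_{ij}|^2\le|v_{ij}|^2/(\nu^2-\nu_i^2)$, and we apply Lemma~\ref{two} to $\nu_i$ and $\nu$.

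Hence $\sum_{i\le k}\sum_jF_{ij}\ge0$. Now \eqref{pars}, $K_i\le\nu_i^2-\rho^2$, $\eta_i\le1$ and $Q_a\ge0$ give
\begin{align*}
\sum_jQ_{\nu_i}(w_{ij},y_{ij})&=\frac{\tau(g+2)}{\nu_i}K_i+\eta_iQ_{\nu_i}(\rho,1)\le(g+1)(2\tau\nu_i+\tau^2)-ng,\\
\sum_jQ_\nu(w_{ji},y_{ij})&=\frac{\tau(g+2)}\nu K_i+\eta_iQ_\nu(-\rho-1,1)\\
&\le(g+1)\Big(2\tau\nu+\tau^2+\frac{2\tau n}\nu\Big)+ng .
\end{align*}
In the last line we used $K_i+(\rho+1)^2\le\nu^2+n$ and $g+2\le2(g+1)$. Insert these bounds and \eqref{TRK} in the double sum and divide by $2\tau(g+1)$. The result is \eqref{univ}.
\end{proofof}

\begin{proofof}{Corollary~\ref{mono}}
By Weyl's law, the right side of \eqref{univ} tends to $0$ as $k\to\infty$. By \eqref{ZS}, the left side tends to $Z_S\,(Z/Z_S)'$. So $Z/Z_S$ is nonincreasing. Its limit at $0$ is ${\rm Vol}(M)/{\rm Vol}(\Sp^n)$, and its limit at $\infty$ is $1$ when $\lambda_1=0$.

In the case of equality the ratio is constant on an interval, hence identically $1$ by analyticity. Then $M$ has the spectrum of $\Sp^n$, and Theorem~\ref{exact}(I), whose proof is independent of this corollary, shows that $M$ is a round unit sphere.
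\end{proofof}

\section{The generalized Reilly constants}

In this section and the next, $M$ is closed and $q=0$. Thus $\lambda_1=0$, $K_i=\lambda_i$ and $a_{1j}=0$.

\begin{theorem}\label{bounds}
Let $n,k\ge2$.
\begin{enumerate}
\item[(I)] If \eqref{norm} holds and $\lambda_k=d(d+n-1)$ with $d>0$, then
$$\frac{d(d+1)\cdots(d+n-1)}{n!}\le\Big(1+\frac2{2d+n-1}\Big)(k-1).$$
\item[(II)] If $N_{\ell-1}<k\le N_\ell$ and $L=\ell+1+\frac{\ell+2}n$, then
$$\frac{\ell(\ell+n-1)}{n^2}\le C_R(n,k)\le\frac{L(L+n-1)}{n^2}.$$
\item[(III)] Let $n\to\infty$ and $k=k(n)$. Suppose that for each integer $p\ge1$ the ratio $k/n^p$ tends to $0$ or to $\infty$. Then
$$C_R(n,k)\sim\lambda_k(\Sp^n)/n^2 .$$
\end{enumerate}
\end{theorem}

\begin{remark}\label{products}
{\rm The condition in (III) cannot be dropped. For $1\le p\le n-1$, take the product of round spheres of dimensions $p$ and $n-p$ whose first positive eigenvalues are $1$ and $2$. Then $|h|^2=2n-p$ and $\lambda_{p+3}=2$, so that
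$$C_R(n,p+3)\ge\frac2{2n-p}>\frac1n=\frac{\lambda_{p+3}(\Sp^n)}{n^2}.$$
The ratio of the two sides stays away from $1$ when $p$ is proportional to $n$.}
\end{remark}

\begin{proofof}{Theorem~\ref{bounds}}
(I) Let $\nu=\nu_k=d+\rho$ and
$$G(t)=\frac1{Z_S(t)}\sum_{i<k}\big(e^{-t\nu_i}+e^{-t\nu}\big).$$
Then $G(0+)=0$ and $G(\infty)=1$. By \eqref{ZS}, and \eqref{univ} with $k-1$ in place of $k$,
$$G'\le(k-1)\,n\Big(\frac1\tau+\frac1\nu\Big)\frac{e^{-t\nu}}{Z_S}\le(k-1)\Big(1+\frac1\nu\Big)\,n\,e^{-td}(1-e^{-t})^{n-1}.$$
The integral of $ne^{-td}(1-e^{-t})^{n-1}$ over $(0,\infty)$ is $n!/(d(d+1)\cdots(d+n-1))$. This proves (I).

\smallskip
(II) The sphere gives the lower bound. For the upper bound we may suppose $d=\ell+1+r$ with $r\ge0$. The left side of (I) is at least $\binom{n+\ell}n\big(1+\frac{nr}{n+\ell}\big)$. Since $N_\ell=\binom{n+\ell}n\frac{n+2\ell}{n+\ell}$, the right side is at most $\binom{n+\ell}n\frac{n+2\ell+2}{n+\ell}$. Hence $nr\le\ell+2$, that is, $d\le L$.

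\smallskip
(III) Passing to subsequences, we may assume that the degree $\ell$ in (II) tends to infinity or is constant. In the first case $L/\ell\to1$, and (II) suffices. In the second case $k\le N_\ell=O(n^\ell)$, so that $k=o(n^\ell)$.

Let $\mathcal N(z)=\#\{i:\lambda_i\le z\}$. For $0<z_1<z_2$ put $\omega_i=(z_1-\lambda_i)_+^2$. By \eqref{TRK},
$$n\sum_i\omega_i=\sum_{\lambda_i<\lambda_j}\frac{\omega_i-\omega_j}{\lambda_j-\lambda_i}|v_{ij}|^2 .$$
When $\lambda_j\le z_2$, we bound the quotient by $2z_1$ and $|v_{ij}|^2$ by $2|a_{ij}|^2+2|a_{ji}|^2$. When $\lambda_j>z_2$, we bound the quotient by $\omega_i/(z_2-z_1)$ and use $\sum_j|v_{ij}|^2\le n^2+4\lambda_i$. With \eqref{pars} this gives
$$\Big(n-\frac{n^2+4z_1}{z_2-z_1}\Big)\sum_i\omega_i\le4z_1z_2\,\mathcal N(z_2).$$
Fix $\varepsilon>0$. For $0\le p<\ell$ take $z_0=p(1+2\varepsilon)n$, $z_1=z_0+\varepsilon n$ and $z_2=z_0+(1+2\varepsilon)n$. Since $\sum_i\omega_i\ge\varepsilon^2n^2\mathcal N(z_0)$, we obtain $\mathcal N(z_2)\ge cn\,\mathcal N(z_0)$ for large $n$, with $c=c(\ell,\varepsilon)>0$. Thus $\mathcal N(\ell(1+2\varepsilon)n)\ge(cn)^\ell\ge k$ for large $n$, uniformly in $M$. As $\lambda_k(\Sp^n)\sim\ell n$, this proves (III).
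\end{proofof}

\section{Exact values}

\begin{theorem}\label{exact}
\begin{enumerate}
\item[(I)] For every $n\ge2$, every closed $n$-dimensional submanifold of $\R^m$ satisfies
$$\lambda_{n+3}\le\frac{2(n+1)}{n^2}\,\|h\|_\infty^2,$$
with equality exactly for round spheres in an $(n+1)$-dimensional affine subspace.
\item[(II)] For every $\ell\ge2$ there is $n_0(\ell)$ such that
$$C_R(n,N_{\ell-1}+1)=\frac{\ell(\ell+n-1)}{n^2}\qquad\text{for all }n\ge n_0(\ell).$$
\end{enumerate}
\end{theorem}

\begin{proofof}{Theorem~\ref{exact}(I)}
Assume \eqref{norm}. Because $h$ is normal, each unit vector $\xi\in\R^m$ satisfies $|\nabla(\xi\cdot X)|^2+(\xi\cdot h)^2/n^2\le1$. Averaging over $M$ gives
$$\sum_i(\lambda_i+\lambda_i^2/n^2)(\xi\cdot x_{1i})^2\le1 .$$
So the numbers $\theta_i=(\lambda_i+\lambda_i^2/n^2)|x_{1i}|^2$, $i\ge2$, lie in $[0,1]$. Moreover
\begin{equation}\label{theta}
\sum_{i\ge2}\theta_i=n+\eta_1\le n+1,\qquad\sum_{i\ge2}\theta_i\,\frac{n^2}{n^2+\lambda_i}=n .
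\end{equation}
It follows that $n\le\sum_{i=2}^{n+2}n^2/(n^2+\lambda_i)$, that is,
\begin{equation}\label{first}
\sum_{i=2}^{n+2}\frac{\lambda_i}{n^2+\lambda_i}\le1 .
\end{equation}

Under \eqref{norm}, Theorem~2.1(I) of \cite{EHI} says that
\begin{equation}\label{yang}
\sum_i(z-\lambda_i)_+\big((n+4)\lambda_i+n^2-nz\big)\ge0
\end{equation}
whenever $z$ is an eigenvalue. The sum is concave in $z$ between consecutive eigenvalues, so \eqref{yang} holds for all $z$. Take $z=2(n+1)$ and call the summand $Y(\lambda_i)$. Then $Y(0)=-2n(n+1)(n+2)$. With $\kappa=n^2+4n+8$, we claim that for $\lambda\ge0$
\begin{equation}\label{tangent}
Y(\lambda)\le2n(n+2)+\kappa(n+1)^2\Big(\frac\lambda{n^2+\lambda}-\frac1{n+1}\Big),
\end{equation}
with equality only at $\lambda=n$. This is clear for $\lambda\ge z$. For $\lambda<z$, the right side minus the left side is $\big(n+4-\frac\kappa{n^2+\lambda}\big)(\lambda-n)^2$, and $(n+4)n^2>\kappa$.

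Suppose $\lambda_{n+3}\ge z$. Then only $i\le n+2$ contribute to \eqref{yang}. By \eqref{first} and \eqref{tangent} the sum is at most $0$, and it is negative unless $\lambda_2=\dots=\lambda_{n+2}=n$. So these equalities hold, and \eqref{theta} forces $\theta_i=0$ for $i\ge n+3$. After a translation, $X$ therefore takes values in a subspace of dimension $n+1$, and $\Delta X=-nX$. Hence $X$ is normal, $|X|$ is constant, and $0=\frac12\Delta|X|^2=n-n|X|^2$. Thus $X$ is a Riemannian covering of $\Sp^n$, and so an isometry. In particular $\lambda_{n+3}=z$.
\end{proofof}

For (II) we combine the sum rules with weights adapted to the eigenvalues of the sphere. Fix $\ell\ge2$ and put $\sigma_p=p(p+n-1)/n$. Given functions $A,P,C,R$ on $[0,\sigma_\ell]$, extended by zero to the right, define
$$f(s)=R(s)-A(s)+\frac sn\big(P(s)-2C(s)+R(s)\big)$$
and, for $s\le s'$,
\begin{align*}
\mathcal F(s,s';U,W)={}&\big(P(s)+R(s')\big)|U|^2+2\big(C(s)+C(s')\big)U\cdot W\\
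&+\big(R(s)+P(s')\big)|W|^2-\frac{A(s)-A(s')}{s'-s}|W-U|^2 .
\end{align*}
The last term is omitted if $s=s'$. When $s=0$ we always take $U=0$.

\begin{lemma}\label{weights}
For large $n$ there are such functions, with $A,R\ge0$ and $A(\sigma_p)>0$ for $0\le p<\ell$, and a number $c>0$, such that
\begin{enumerate}
\item[(a)] $f\le c$ on $(0,\sigma_\ell]$, with equality exactly at $\sigma_1,\dots,\sigma_{\ell-1}$;
\item[(b)] $\mathcal F\ge0$;
\item[(c)] $\mathcal F(\sigma_p,\sigma_{p+1};-\frac p{n+p}W,W)=0$ for $0\le p<\ell$. For $p=\ell-1$ this is understood as the limit $s'\downarrow\sigma_\ell$.
\end{enumerate}
\end{lemma}

\begin{proofof}{Theorem~\ref{exact}(II)}
Assume \eqref{norm} and put $s_i=\lambda_i/n$. For a given $k$, $i\le k$ and all $j$, let
$$F_{ij}=P(s_i)|a_{ij}|^2+2C(s_i)\,a_{ij}\cdot a_{ji}+R(s_i)|a_{ji}|^2-nA(s_i)(\lambda_j-\lambda_i)|x_{ij}|^2 .$$
Lemma~\ref{rules} gives $\sum_ja_{ij}\cdot a_{ji}=-\lambda_i$ and $\sum_j|a_{ji}|^2=\lambda_i+n^2\eta_i$. Hence $\sum_jF_{ij}\le n^2f(s_i)$, with equality on $\Sp^n$. For $i\le j\le k$ we have $F_{ij}+F_{ji}=\mathcal F(s_i,s_j;a_{ij},a_{ji})$. For $s_j>\sigma_\ell$ the same expression equals $F_{ij}$.

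First take $M=\Sp^n$ and $k=N_{\ell-1}$. Here $y_{ij}=x_{ij}$, and only harmonics of consecutive degrees are coupled. If $u_i$ and $u_j$ have degrees $p$ and $p+1$, then $a_{ij}=-px_{ij}$ and $a_{ji}=(n+p)x_{ij}$. So (c) gives
\begin{equation}\label{sph}
f(0)+(N_{\ell-1}-1)c=0 .
\end{equation}

Now suppose that some $M$ has $\lambda_{N_{\ell-1}+1}>n\sigma_\ell$. Choose $k\le N_{\ell-1}$ with $s_k\le\sigma_\ell<s_{k+1}$. By (a), (b) and \eqref{sph},
$$0\le\sum_{i\le k}\sum_jF_{ij}\le n^2\sum_{i\le k}f(s_i)\le n^2\big(f(0)+(k-1)c\big)\le0 .$$
So equality holds throughout. Each $s_i$ with $i\le k$ is then one of $\sigma_0,\dots,\sigma_{\ell-1}$, whence $A(s_i)>0$. Also $F_{ij}=0$ for $i\le k<j$. But if $v_{ij}\ne0$, the nonnegative function $\mathcal F(s_i,s';a_{ij},a_{ji})$ is strictly increasing in $s'>\sigma_\ell$, and cannot vanish at $s_j$. Hence $v_{ij}=0$ for all $i\le k<j$. This contradicts the identity $\sum_{i\le k<j}(\lambda_j-\lambda_i)|x_{ij}|^2=nk$, which follows from \eqref{TRK}.
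\end{proofof}

\begin{proofof}{Lemma~\ref{weights}}
It suffices to treat real numbers $U,W$. We solve the problem to leading order in $1/n$ and then correct the solution. All constants may depend on $\ell$ but not on $n$. For a given $p$ we write $x=s-p$ and $x'=s'-p-1$.

\medskip\noindent\underline{Step 1: local models}.
For small $\beta>0$ let $\alpha_0=1$, $\beta_1=\beta$, $\alpha_p=p\alpha_{p-1}-\beta_p$ and $\beta_{p+1}=p\beta_p$. Then $\alpha_p\to p!$ and $\beta_p\to0$ as $\beta\to0$. For $1\le p\le\ell$ define
\begin{gather*}
\hat A_p(s)=\alpha_p(1-x)^2,\qquad\hat R_p(s)=\alpha_p(1-x)-\beta_{p+1}+\tfrac14\alpha_{p-1}x^2,\\
\hat P_p(s)=\beta_p-\alpha_{p-1}x+\big(1+\tfrac1{4p}\big)\alpha_{p-1}x^2 .
\end{gather*}
For $1\le p<\ell$, direct computation gives
\begin{align*}
\Phi_p&:=\hat R_p(s)+\hat P_{p+1}(s')-\frac{\hat A_p(s)}{s'-s}=\frac{\alpha_{p-1}}4x^2+\alpha_px'^2\Big(1+\frac1{4p+4}-\frac1{1-x+x'}\Big),\\
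\Psi_p&:=\hat A_p-\hat R_p-s\hat P_p=\big(\tfrac12\alpha_{p-1}-\beta_p\big)x^2-\big(1+\tfrac1{4p}\big)\alpha_{p-1}x^3 .
\end{align*}
We define $\Phi_0$ only for $x=0$, using $\hat A_0=1$ and $\hat R_0=1-\beta$. The same formula holds for it.

Let $\delta_p=4^{-p}/(20\ell)$. Fix $\beta$ so small that for $x\le\delta_0$ and $x'\ge-\delta_0$ we have $\hat R_p>0$, and $\Phi_p,\Psi_p>0$ except at the origin. We also require that the first zero $x=e_p$ of $\hat P_p$ lie in $(0,\delta_0)$. Then fix $\varepsilon>0$, smaller than $\delta_\ell$ and all $e_p$, such that $\Phi_p$ and $\Psi_p$ have positive definite Hessians for $|x|,|x'|\le\varepsilon$.

\medskip\noindent\underline{Step 2: global weights}.
At $x=e_p$ we have $\hat A_p-\hat R_p=\Psi_p>0$. Choose $e_p'\in(e_p,\delta_0)$ with $\hat A_p>\hat R_p$ for $e_p\le x\le e_p'$. Let $0\le\chi_p\le1$ be Lipschitz, equal to $1$ for $x\le e_p$ and to $0$ for $x\ge e_p'$. For $1\le p<\ell$ and $s>0$ put $\zeta_p=M_p(p-\delta_p-s)_+$ and
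$$A_p=\chi_p\hat A_p+\Big(1+\frac4{\delta_p}\Big)\zeta_p,\qquad R_p=\chi_p\hat R_p+\frac4{\delta_p}\zeta_p,\qquad P_p=\hat P_p\,1_{\{x\le e_p\}}+\frac{\zeta_p}s ,$$
except that we add $\beta_\ell\chi_{\ell-1}$ to $R_{\ell-1}$. Let $P_\ell=M_\ell$ on $(0,\sigma_\ell]$. All these functions are set equal to $0$ at $s=0$. Let $A_0=1_{\{0\}}$ and $R_0=(1-\beta)1_{\{0\}}$. The constants $M_p>0$ are chosen below.

Let $\mathcal U_p$ be the set of pairs $(s,s')$ with $|x|,|x'|\le\varepsilon$. For $p=0$ we replace the first condition by $s=0$. For $p=\ell-1$ we replace the second by $s'>\sigma_\ell$. Write $\Sigma_p=(A_p(s)-A_p(s'))/(s'-s)$. We claim that there is $\theta\in(0,1)$ with
\begin{equation}\label{slack}
\Sigma_p\le(1-\theta)\big(R_p(s)+P_{p+1}(s')\big)\quad\text{off }\mathcal U_p,\qquad\Sigma_p\le\tfrac\theta4P_{p+1}(s)\quad\text{for }s>0 .
\end{equation}

Consider the first inequality for $x'\ge-\delta_p/2$, or for $s'>\sigma_\ell$ if $p=\ell-1$. There $A_p(s')=0$. The terms in $\zeta_p$ satisfy it because $s'-s\ge1+\delta_p/2$ on their support. The polynomial terms satisfy it for $x'\le e_{p+1}$ by $\Phi_p>0$, compactness and $\chi_p\le1$. It persists for larger $x'$, since $\Sigma_p$ decreases. If $p=\ell-1$ we compare in the same way with $x'=0$, where $\hat P_\ell=\beta_\ell$. This fixes $\theta$, independently of the $M_p$.

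For the other values of $s'$, and for the second inequality, note that $\Sigma_0\le1/s'$ and that $\Sigma_0=0$ for $s>0$. For $p\ge1$, $\Sigma_p$ is bounded above, and is positive only if $0<s<p+\delta_0$. So \eqref{slack} holds once $M_1,\dots,M_\ell$ are chosen large, in this order.

Now set $C=0$ and
$$A=\sum_{p=0}^{\ell-1}n^{-p}A_p,\qquad R=\sum_{p=0}^{\ell-1}n^{-p}R_p,\qquad P=\sum_{p=0}^{\ell-1}n^{-p}P_{p+1}.$$
From \eqref{slack} and $|W-U|^2\le(1+\theta)|W|^2+\frac2\theta|U|^2$ we get, off $\bigcup_p\mathcal U_p$,
\begin{equation}\label{away}
\mathcal F\ge\sum_{p=0}^{\ell-1}n^{-p}\Big(\theta^2\big(R_p(s)+P_{p+1}(s')\big)|W|^2+\tfrac12P_{p+1}(s)|U|^2\Big).
\end{equation}

On $(0,\sigma_\ell]$ we have
$$f=\sum_{p=1}^{\ell-1}n^{-p}\Big(R_p-A_p+sP_p+\frac snR_p\Big)+O(n^{-\ell}).$$
Apart from the term $\beta_\ell\chi_{\ell-1}$, the function $R_p-A_p+sP_p$ equals $-\Psi_p$ for $x\le e_p$ and $-\chi_p(\hat A_p-\hat R_p)$ for $x\ge e_p$. Let $I_p=[p-\varepsilon,p+\varepsilon]$. It follows that there is $\beta'<\beta_\ell$ such that, for large $n$,
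\begin{equation}\label{faway}
f\le\beta'n^{1-\ell}\quad\text{on }(0,\sigma_\ell]\setminus(I_1\cup\dots\cup I_{\ell-1}).
\end{equation}

\medskip\noindent\underline{Step 3: exact contact}.
For $1\le p<\ell$ take a smooth cutoff supported in $I_p$ and equal to $1$ near $p$. Add constant multiples of it to $A$ and $C$, and affine multiples of it to $R$ and $P$. In this way we can prescribe the six numbers
$$(\mathsf A_p,\mathsf C_p,\mathsf R_p,\mathsf R_p')=n^p(A,C,R,R')(\sigma_p),\qquad(\mathsf P_p,\mathsf P_p')=n^{p-1}(P,P')(\sigma_p),$$
while $n^pA'(\sigma_p)=-2\alpha_p+O(1/n)$ and $C'(\sigma_p)=0$. Put $\mathsf A_0=1$ and $\mathsf R_0=1-\beta$.

We impose the $6(\ell-1)$ linear equations in the left column below. There $\mathcal F$ and its derivatives are evaluated at the point in (c), with $W=1$. After multiplication by $n^p$, their coefficients differ by $O(1/n)$ from those in the middle column, where $\mathsf P_\ell=0$.
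$$\begin{array}{lll}
f'(\sigma_p)=0&\mathsf R_p'+2\alpha_p+\mathsf P_p+p\mathsf P_p'=0&1\le p\le\ell-1\\
\partial_s\mathcal F=0&\mathsf R_p'+2\alpha_p-\mathsf A_p=0&1\le p\le\ell-1\\
\partial_U\mathcal F=0&\mathsf C_p+\mathsf A_p-p\mathsf P_p=0&1\le p\le\ell-1\\
f(\sigma_p)=f(\sigma_{\ell-1})\quad&\mathsf R_p-\mathsf A_p+p\mathsf P_p=0&1\le p\le\ell-2\\
\mathcal F=0&\mathsf R_p+\mathsf P_{p+1}-\mathsf A_p=0&0\le p\le\ell-1\\
\partial_{s'}\mathcal F=0&\mathsf P_{p+1}'+\mathsf A_p=0&0\le p\le\ell-2
\end{array}$$
The limiting system is triangular and invertible. The equations with $p=0$ give $\mathsf P_1$ and $\mathsf P_1'$. For each later $p$ the rows give, in turn, $\mathsf R_p'$, $\mathsf A_p$, $\mathsf C_p$, $\mathsf R_p$, $\mathsf P_{p+1}$ and $\mathsf P_{p+1}'$; for $p=\ell-1$ the fifth row gives $\mathsf R_p$. Except for the $\mathsf C_p$, its solution consists of the limiting values of the weights of Step~2.

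So for large $n$ the exact system has a solution. On $I_p$ the corrections have $C^2$ norm $O(n^{-p-1})$ for $A$ and $R$, and $O(n^{-p})$ for $P$ and $C$. In particular $A,R\ge0$ and $A(\sigma_p)>0$, and (c) holds. Put $c=f(\sigma_{\ell-1})=(\beta_\ell+o(1))n^{1-\ell}$.

\medskip\noindent\underline{Step 4: the inequalities}.
On $I_p$ the function $n^p(c-f)$ converges to $\Psi_p$ in $C^2$. So it is strictly convex for large $n$, and it vanishes with its derivative at $\sigma_p$. Together with \eqref{faway}, this proves (a).

On $\mathcal U_p$ the coefficients of the quadratic polynomial $u\mapsto n^p\mathcal F(s,s';n^{-1/2}u,1)$ converge in $C^2$ to those of $\hat P_p(s)u^2+\Phi_p$. Its minimum over $u$ is therefore convex in $(s,s')$ for large $n$. By Step~3 this minimum vanishes with its gradient at $(\sigma_p,\sigma_{p+1})$, so it is nonnegative. For $p=0$ the same argument applies with $u=0$ and the single variable $s'$. For $p=\ell-1$ it applies with the single variable $s$ in the limit $s'\downarrow\sigma_\ell$, and $\mathcal F$ is nondecreasing in $s'>\sigma_\ell$.

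Off $\bigcup_p\mathcal U_p$ we compare the corrections with \eqref{away}. If $s\in I_p$, the correction on $I_p$ changes $\mathcal F$ by
$$O(n^{-p})\big(|U|^2+|U||W|+n^{-1}|W|^2\big),$$
whereas \eqref{away} is at least a constant times $n^{-p}(n|U|^2+|W|^2)$. If $s'\in I_p$, the change is $O(n^{-p})(|U|^2+|W|^2)$, whereas \eqref{away} is at least a constant times $n^{1-p}(|U|^2+|W|^2)$. We use this second estimate when both $s$ and $s'$ lie in $I_p$. In every case the change is absorbed for large $n$, which proves (b).
\end{proofof}

\section{Submanifolds of spheres and projective spaces}

Let $\overline M$ be $\Sp^m$, or the projective space $\mathbb FP^m$ over the reals, the complex numbers or the quaternions, with minimal sectional curvature $1$. Put $c(n)=n^2$ for the sphere and $c(n)=2n(n+\dim_\R\mathbb F)$ otherwise. Let $M\to\overline M$ be an isometric immersion with mean curvature $h$. By \cite[Section~3]{EHI}, its composition with the standard Euclidean embedding of $\overline M$ has mean curvature $h'$ with $|h'|^2\le|h|^2+c(n)$. The preceding results therefore give the following.

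\begin{corollary}
Let $M$ be a closed $n$-dimensional submanifold of $\overline M$, and let $q=0$.
\begin{enumerate}
\item[(I)] If $\ell=2$, or if $n\ge n_0(\ell)$, then
$$\lambda_{N_{\ell-1}+1}\le\frac{\ell(\ell+n-1)}{n^2}\big(\|h\|_\infty^2+c(n)\big).$$
Equality holds for every round $n$-sphere in $\Sp^m$.
\item[(II)] Let $M$ be minimal in $\Sp^m$, and let $d_i=\nu_i-\rho$ be the degrees of the homogeneous harmonic functions on the cone over $M$. Then for $0<r<1$
$$\frac{1+r}{(1-r)^n}\le\sum_ir^{d_i}\le\frac{{\rm Vol}(M)}{{\rm Vol}(\Sp^n)}\,\frac{1+r}{(1-r)^n},$$
and both inequalities are strict unless $M$ is a great sphere.
\end{enumerate}
\end{corollary}

\begin{remark}
{\rm The upper bound in (II) also follows, by subordination, from the heat kernel comparison of Cheng, Li and Yau \cite{CLY}. Corollary~\ref{mono}(I) extends it to submanifolds that are not minimal and do not lie in a sphere. In the other direction, Wang and Xie \cite{WX} recently bounded the heat trace of a minimal submanifold from below using Riesz means. Their inequality is strict on the great sphere, whereas the lower bound in (II) is attained there for every $r$.}
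\end{remark}

\end{document}
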